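# Horseshoes of the homological index on tori: a sharp domination criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a hyperbolic automorphism of $\mathbb T^d$ of unstable index $u$. Roldán proved that a diffeomorphism joined to $A$ through partially hyperbolic diffeomorphisms with one-dimensional center has horseshoes of index $u$ that approximate the homological entropy. We remove partial hyperbolicity and determine exactly which dominated splittings force this conclusion: those of indices $u-1$ and $u+1$. If either one is omitted, there are real-analytic volume-preserving counterexamples that are dominated at every other index. We also prove uniqueness of the measure of maximal entropy for any number of one-dimensional center bundles, answering a question of Mongez, Pacifico and Poletti.

## 1. Introduction

### Setting

Throughout, $f$ is a $C^1$ diffeomorphism of $\mathbb T^d$ whose linear part $A\in GL(d,\mathbb Z)$ is hyperbolic, with $u$ eigenvalues outside the unit circle. Maps and their lifts to $\mathbb R^d$ are denoted by the same letter. By Franks [Fr], there is a continuous surjection $\pi$ with $\pi f=A\pi$ such that $\pi-\mathrm{id}$ is $\mathbb Z^d$-periodic, hence bounded.

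Let $\lambda_1(\mu)\ge\dots\ge\lambda_d(\mu)$ be the Lyapunov exponents of an ergodic measure $\mu$, and let $\lambda_i(A)$ be those of $A$. Write $t^\pm=\max(\pm t,0)$. The homological entropy of $f$ is
$$\log \operatorname{sp}(f_{*,u})=\lambda_1(A)+\dots+\lambda_u(A)=h_{top}(A)=:h(A).$$
The *index* of a hyperbolic set or measure is its unstable dimension. Put
$$\mathcal H_u(f)=\sup\{h_{top}(f|\Lambda):\Lambda\text{ is a compact hyperbolic set of index }u\}.$$
The Basic Question of Roldán [R] asks under which conditions $\mathcal H_u(f)\ge h(A)$.

### Previous results

Let $\mathsf{PH}^0_A$ be the connected component of $A$ among partially hyperbolic diffeomorphisms with given bundle dimensions.

*One-dimensional center.* Fisher, Potrie and Sambarino [FPS], extending Ures [U], proved that every $f\in\mathsf{PH}^0_A$ has a unique measure of maximal entropy. Roldán [R, Theorem A] proved that ergodic measures with $h_\mu(f)>h(A)-|\lambda^c(A)|$ are hyperbolic of index $u$, and that $\mathcal H_u(f)\geq h(A)$. On $\mathbb T^3$, Viana and Yang [VY] showed that $\pi$ is an isomorphism for measures of large entropy.

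*Higher-dimensional center.* The best results I know are the following.

- Álvarez [Al] proved hyperbolicity of measures of large entropy for $C^2$ maps with two-dimensional compact center leaves of saddle type.
- Mongez, Pacifico and Poletti [MPP] treated $C^{1+\alpha}$ maps in $\mathsf{PH}^0_A$ on $\mathbb T^4$ with $u=2$ and four dominated line bundles. They proved that there are finitely many ergodic measures of maximal entropy, all hyperbolic. Their Question 1 asks whether there is only one when the isotopy to $A$ keeps the four bundles.
- Carrasco, Lizana, Pujals and Vásquez [CLPV] proved $h_{top}(f)=h(A)$ under integrability and product-structure assumptions on the center sub-bundles.
- Uniqueness of the maximal measure is known for special deformations, or under quantitative restrictions on the center [BFSV, BF, PRV]. The $C^0$-small deformations in [BF] need not be partially hyperbolic.

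### New results

A *dominated splitting of index $k$* is a continuous invariant splitting $T\mathbb T^d=E\oplus F$ with $\dim E=k$ such that, for some $N$ and all $x$,
$$\|Df^N|F(x)\|\,\|(Df^N|E(x))^{-1}\|\le \tfrac12 .$$
Let $\mathcal D(f)$ consist of $0$, $d$, and every $k$ such that $f$ is joined to $A$ by a continuous path in $\mathrm{Diff}^1(\mathbb T^d)$ of maps with a dominated splitting of index $k$. The path may depend on $k$. No bundle is required to be expanded, contracted or integrable.

**Theorem 1.** Let $k\in\mathcal D(f)$, let $\mu$ be ergodic, and let $\nu=\pi_*\mu$. Then
$$h_\nu(A)\le\sum_{i\le k}\lambda_i^+(A)+\sum_{i>k}\lambda_i^+(\mu),\tag{1}$$
$$h_\mu(f)\le h_\nu(A)+\sum_{i\le k}\lambda_i^-(\mu)+\sum_{i>k}\lambda_i^+(\mu).\tag{2}$$

The main theorem uses two conditions.

- **(U)** Either $u-1\in\mathcal D(f)$, or $f$ has a uniformly expanded invariant bundle of dimension $u$.
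- **(S)** Either $u+1\in\mathcal D(f)$, or $f$ has a uniformly contracted invariant bundle of dimension $d-u$.

Set $\kappa_+=\infty$ if the second alternative of (U) holds, and $\kappa_+=\lambda_u(A)$ otherwise. Set $\kappa_-=\infty$ if the second alternative of (S) holds, and $\kappa_-=|\lambda_{u+1}(A)|$ otherwise. Let $\kappa=\min(\kappa_+,\kappa_-)$.

**Theorem 2.** Assume (U) and (S).

**(a)** Every ergodic $\mu$ with $\Delta:=h(A)-h_{\pi_*\mu}(A)<\kappa$ is hyperbolic of index $u$. For such $\mu$, we have $\lambda_u(\mu)\ge\lambda_u(A)-\Delta$ if $u-1\in\mathcal D(f)$, and $\lambda_{u+1}(\mu)\le\lambda_{u+1}(A)+\Delta$ if $u+1\in\mathcal D(f)$.

**(b)** If $f$ is $C^{1+\alpha}$, or has a dominated splitting of index $u$, then $\mathcal H_u(f)\ge h(A)$.

**(c)** Suppose $u\in\mathcal D(f)$, and let $\nu$ be $A$-ergodic with $h_\nu(A)>h(A)-\kappa$. Then $\nu$-almost every point has exactly one preimage under $\pi$.

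**Corollary 3.** Suppose $f$ is joined to $A$ through $C^1$ diffeomorphisms with a dominated splitting $E^u\oplus E_1\oplus\dots\oplus E_c\oplus E^s$ of fixed dimensions. Here the $E_i$ are lines, $E^u$ is uniformly expanded, $E^s$ is uniformly contracted, and $E^u$, $E^s$ may be zero. Then:

1. $\pi$ preserves the entropy of every ergodic measure, and $\mathcal H_u(f)=h_{top}(f)=h(A)$.
2. Every ergodic $\mu$ with $h_\mu(f)>h(A)-\kappa$ is hyperbolic of index $u$, and $\pi$ is an isomorphism from $(f,\mu)$ to $(A,\pi_*\mu)$.
3. $f$ has a unique measure of maximal entropy, and it projects to Haar measure.

For $c=1$ this contains Roldán's Theorem A, with the same threshold. For $d=4$ and $c=2$ it answers [MPP, Question 1].

The indices $u\pm1$ cannot be dispensed with.

**Theorem 4.** Let $1\le u\le d-2$. There are a hyperbolic $A\in SL(d,\mathbb Z)$ of index $u$ and a path $(f_s)_{0\le s\le1}$ of real-analytic volume-preserving diffeomorphisms, with $f_0=A$, such that:

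- every $f_s$ has a dominated splitting $E_1\oplus\dots\oplus E_u\oplus V\oplus E_{u+3}\oplus\dots\oplus E_d$, where $\dim V=2$ and the lines $E_i$ are uniformly expanded for $i\le u$ and uniformly contracted for $i\ge u+3$;
- $\mathcal H_u(f_1)<h(A)$.

The deficit $h(A)-\mathcal H_u(f_1)$ can be made arbitrarily large.

**Corollary 5.**

**(a)** Fix $1\le u\le d-1$ and a set $D$ with $\{0,d\}\subset D\subset\{0,\dots,d\}$. The inequality $\mathcal H_u(f)\ge h(A)$ holds for all hyperbolic $A$ of index $u$ and all $C^{1+\alpha}$ maps $f$ with $\mathcal D(f)\supset D$ **if and only if** $u-1,u+1\in D$.

**(b)** Fix the positive dimensions of the strong bundles, and the numbers $c_+$ and $c_-$ of expanding and contracting center eigenvalues. The inequality holds for all $A$ of this type and all $C^{1+\alpha}$ maps in $\mathsf{PH}^0_A$ **if and only if** $c_+\le1$ and $c_-\le1$.

In particular, the Basic Question has a negative answer for some $f\in\mathsf{PH}^0_A$ on $\mathbb T^4$ with two-dimensional center. The new direction in (b) is "only if"; the other can also be deduced from [R] and [S]. As in [FPS] and [R], a path to $A$ remains part of the hypotheses.

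### Sources of the methods and quoted results

Lemma 6 adapts the open-and-closed arguments of [FPS] and [R]. Inequality (1) is related to the bounds by volume growth and exponents in [HSX, S, Z]. The new device here is to code orbits by complete submanifolds of $\mathbb R^d$, which are moved by small perturbations of an iterate of $f$.

Large shears were used to create positive exponents in [BC, ACS], and the use of subharmonicity goes back to Herman. Theorem 4 needs a large deviation bound, which we obtain from the spherical area of a complexified direction field.

Besides standard facts on dominated splittings and Ruelle's inequality, we use two results.

**Katok's entropy formula** [K]. Let $\mu$ be ergodic for a homeomorphism of a compact metric space, and let $0<c<1$. Let $N(m,r)$ be the least number of $(m,r)$-Bowen balls whose union has measure at least $c$. Then $h_\mu=\lim_{r\to0}\liminf_m\frac1m\log N(m,r)$, and the same holds with $\limsup$.

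**Horseshoe theorem** [K, KM, G]. Let $\mu$ be ergodic and hyperbolic of index $u$, with positive entropy. Suppose that $f$ is $C^{1+\alpha}$, or that $f$ is $C^1$ with a dominated splitting of index $u$. Then for every $\varepsilon>0$ there is a horseshoe of index $u$ with entropy greater than $h_\mu(f)-\varepsilon$.

## 2. Sheets

Fix $k\in\mathcal D(f)$ with $0<k<d$. Let $E\oplus F$ and $E_A\oplus F_A$ be the splittings of index $k$ of $f$ and $A$. The second is constant. Let $P$ be the projection onto $E_A$ along $F_A$.

**Lemma 6.**

(a) There is a $C^1$ map $p:\mathbb R^d\to E_A$ such that $p-P$ is periodic and $Dp$ is injective on $E$.

(b) There are foliations of $\mathbb R^d$ by properly embedded $C^1$ copies of $\mathbb R^k$, with tangent planes uniformly as close to $E$ as we wish, whose leaves lie within a common bounded distance of translates of $E_A$.

*Proof.* The splitting varies continuously along the path. So we can choose maps $f_0=A,f_1,\dots,f_m=f$ on the path, with splittings $E_i\oplus F_i$, such that everywhere $E_{i+1}$ is transverse to $F_i$ and $E_i$ is transverse to $F_{i+1}$. Under iteration by $f_i$, any continuous $k$-plane field on $\mathbb T^d$ transverse to $F_i$ converges uniformly to $E_i$.

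(a) Put $p_0=P$ and $p_{i+1}=A^{-N_i}\circ p_i\circ f_i^{N_i}$. Each $p_i-P$ is periodic, because $f_i(x+z)=f_i(x)+Az$ for $z\in\mathbb Z^d$. If $Dp_i$ is injective on $E_i$ and $N_i$ is large, then $Dp_{i+1}$ is injective on $E_{i+1}$. Take $p=p_m$.

(b) The linear foliation parallel to $E_A$ is transverse to $F_1$. Its image under a large iterate of $f_1$ is nearly tangent to $E_1$, hence transverse to $F_2$. Continue in this way up to $f_m$. The composition of the maps used is at bounded distance from a power of $A$, which preserves $E_A$. ∎

Since $d-k\in\mathcal D(f^{-1})$, there is also a map $p':\mathbb R^d\to F_A$ with the symmetric properties. Fix a cone field
$$\mathcal C^E=\{v_E+v_F:|v_F|\le\omega|v_E|\},\qquad 0<\omega\le\tfrac14,$$
and the symmetric cone field $\mathcal C^F$. Take them so narrow that $|Dp\,v|\ge c|v|$ on $\mathcal C^E$ and $|Dp'v|\ge c|v|$ on $\mathcal C^F$, for some $c>0$.

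An **$E$-sheet** is a connected, properly embedded, $k$-dimensional $C^1$ submanifold of $\mathbb R^d$, without boundary, that is tangent to $\mathcal C^E$ and lies within some bounded distance of $E_A$. Define **$F$-sheets** symmetrically. By Lemma 6(b), sheets of both kinds pass through every point.

**Lemma 7.** There are $L,\delta_0>0$ such that the following hold for every $E$-sheet $\Gamma$ and $F$-sheet $\Sigma$, and also with $E$ and $F$ exchanged.

(a) The map $p|\Gamma$ is a diffeomorphism onto $E_A$, and its inverse has derivative bounded by $1/c$. In particular, any $y,y'\in\Gamma$ are joined in $\Gamma$ by a path of length at most $L(|P(y-y')|+1)$.

(b) Suppose $\Gamma$ passes within $\delta\le\delta_0$ of $x$. Then it meets $x+F(x)$ within $L\delta$ of $x$. If $\Sigma$ also passes within $\delta$ of $x$, then $\Gamma$ meets $\Sigma$ within $L\delta$ of $x$.

(c) $\Gamma\cap\Sigma$ is exactly one point.

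*Proof.* (a) The manifold $\Gamma$ is complete, and $p|\Gamma$ is a local diffeomorphism that multiplies lengths by at least $c$. So it is a covering of $E_A$, hence a diffeomorphism. For the last claim, recall that $p-P$ is bounded.

(b) Use the coordinates $E(x)\oplus F(x)$ centered at $x$. On a ball of uniform radius, the tangent planes of $\Gamma$ have slope at most $1/2$. By completeness, $\Gamma$ contains the graph of a $\frac12$-Lipschitz map, defined on a ball of uniform radius in $E(x)$, whose value at $0$ is $O(\delta)$. The same holds over $F(x)$ for $\Sigma$ and for $x+F(x)$. The contraction principle gives the intersection.

(c) Let $\varphi=(p|\Gamma)^{-1}$ and $\psi=(p'|\Sigma)^{-1}$. Both $\varphi(a)-a$ and $\psi(b)-b$ are bounded. Hence
$$G(a+b)=\varphi(a)-\psi(-b)\qquad(a\in E_A,\ b\in F_A)$$
is at bounded distance from the identity. It is therefore proper of degree one. Its zeros correspond to the points $z\in\Gamma\cap\Sigma$. At such a zero,
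$$DG=(Dp_z|W)^{-1}\oplus(Dp'_z|W')^{-1},\qquad W=T_z\Gamma,\quad W'=T_z\Sigma.$$
Consider all triples $(z,W,W')$, where $z\in\mathbb R^d$, $W\subset\mathcal C^E(z)$ is a $k$-plane, and $W'\subset\mathcal C^F(z)$ is a $(d-k)$-plane. They form a connected space, on which the determinant of the right-hand side is continuous and never zero. So all zeros of $G$ are nondegenerate and have the same sign. Thus there is exactly one. ∎

## 3. Proof of Theorem 1

For $k=0$ and $k=d$, both inequalities follow from $h_\nu(A)\le\min(h_\mu(f),h(A))$ and Ruelle's inequality for $f^{\pm1}$. So let $0<k<d$, and put
$$S=\sum_{i>k}\lambda_i^+(\mu),\qquad S'=\sum_{i\le k}\lambda_i^-(\mu),\qquad H=\sum_{i\le k}\lambda_i^+(A).$$

**Lemma 8 (coding by sheets).** Let $\varepsilon>0$. For all large $N$, and then all small $\delta>0$, there are:

- diffeomorphisms $g_1,\dots,g_M$ of $\mathbb R^d$ that map $E$-sheets to $E$-sheets;
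- for each $n\geq1$, a set $\mathcal W_n\subset\{1,\dots,M\}^n$ with $\#\mathcal W_n\le e^{nN(S+\varepsilon)}$, and a Borel set $Z_n\subset\mathbb T^d$ with $\mu(Z_n)\ge9/10$;

with the following property. If $x\in\mathbb R^d$ projects into $Z_n$ and the $E$-sheet $\Gamma$ passes within $\delta$ of $x$, then some $(j_1,\dots,j_n)\in\mathcal W_n$ satisfies
$$\operatorname{dist}(f^{iN}x,\ g_{j_i}\cdots g_{j_1}\Gamma)\le\delta\qquad(0\le i\le n).$$

*Proof.* Fix $\eta>0$ with $(1+\eta)(S+\eta)<S+\varepsilon/2$. Let $m(x)$ be the least number of open balls of radius $1/2$ that cover the compact ellipsoid
$$\mathcal E(x)=Df^N(x)\{v\in F(x):|v|\le L\}.$$
Then $m(x)\le C\prod_i\max(1,\sigma_i(x))$, where the $\sigma_i(x)$ are the singular values of $Df^N|F(x)$ and $C$ is independent of $N$. By Oseledets' theorem and bounded convergence, $\frac1N\sum_i(\log\sigma_i)^+\to S$ in $L^1(\mu)$. So for all large $N$,
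$$\int(\log m-NS)^+\,d\mu<\frac{\eta N}{10}.\tag{3}$$
Also take $N$ so large that $\sum_{j\ge1}j^{-1-\eta}\le e^{\varepsilon N/2}$ and that $Df^N$ maps $\mathcal C^E$ into the cone field of half the width.

*Choosing the centers smoothly.* A cover of $\mathcal E(x)$ also covers $\mathcal E(x')$ for $x'$ near $x$. Thus $m$ is upper semicontinuous, with a finite maximum $m_0$. Moreover, $\mathbb T^d$ has a countable Borel partition such that, on each piece, $m$ is constant and one list of $m$ balls works for all points.

Choose compact subsets $Q_1,\dots,Q_l$ of finitely many distinct pieces, with total measure close to $1$. They are disjoint. So there are smooth maps $v_1,\dots,v_{m_0}:\mathbb T^d\to\mathbb R^d$ such that, on each $Q_i$, the first $m|_{Q_i}$ of them equal the listed centers.

Append constant maps $v_{m_0+1},\dots,v_M$ whose open $\frac12$-balls cover $\bigcup_x\mathcal E(x)$. The number $M$ does not depend on the $Q_i$. Let $\hat m=m$ on $\bigcup Q_i$ and $\hat m=M$ elsewhere. If $\mu(\bigcup Q_i)$ is close enough to $1$, then (3) holds for $\hat m$. For every $x$,
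$$\mathcal E(x)\subset\bigcup_{j\le\hat m(x)}B(v_j(x),1/2).$$

*One step.* Put $g_j=f^N-\delta v_j$. For small $\delta$ these maps are diffeomorphisms that preserve $\mathcal C^E$. They are at bounded distance from $A^N$. Hence they map $E$-sheets to $E$-sheets.

Suppose $\operatorname{dist}(x,\Gamma)\le\delta$. By Lemma 7(b) there is $y\in\Gamma\cap(x+F(x))$ with $|y-x|\le L\delta$. Choose $j\le\hat m(x)$ with $|Df^N(x)(y-x)-\delta v_j(x)|<\delta/2$. Uniformly in $x$, $y$ and $j$,
$$g_j(y)-f^N(x)=Df^N(x)(y-x)-\delta v_j(x)+o(\delta).$$
So $\operatorname{dist}(f^Nx,g_j\Gamma)\le\delta$ when $\delta$ is small.

*Counting.* Let $Z_n$ be the set where $\sum_{i<n}\log\hat m\circ f^{iN}\le nN(S+\eta)$. By (3) for $\hat m$ and Markov's inequality, $\mu(Z_n)\ge9/10$. For $x$ over $Z_n$, iterating the step above produces a word in
$$\mathcal W_n=\{(j_1,\dots,j_n):j_1\cdots j_n\le e^{nN(S+\eta)}\}.$$
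Finally,
$$\#\mathcal W_n\le e^{(1+\eta)nN(S+\eta)}\Big(\sum_{j\geq 1}j^{-1-\eta}\Big)^n\le e^{nN(S+\varepsilon)}.\qquad∎$$

Fix $\varepsilon$, and take $N$ and $\delta\leq\delta_0$ for which Lemma 8 applies to both $f$ and $f^{-1}$. For $f^{-1}$, it concerns $F$-sheets and the number $S'$, and gives sets $Z_n'$. Fix a finite family $\mathcal G$ of $E$-sheets such that every point of $[0,1]^d$ is within $\delta$ of one of them. From now on $m=nN$, and constants are independent of $n$.

**Proof of (1).** Lift $Z_n$ to $\tilde Z\subset[0,1)^d$. By Lemma 8, the set $f^m\tilde Z$ lies within $\delta$ of a union of at most $Ce^{m(S+\varepsilon)}$ sheets.

The set $Pf^m\tilde Z$ lies within bounded distance of $A^mP\pi([0,1]^d)$. So it is covered by $Ce^{m(H+\varepsilon)}$ unit balls of $E_A$.

By Lemma 7(a), points that are near the same sheet and project to the same unit ball are at bounded distance. Thus $\tilde Z$ splits into at most $Ce^{m(H+S+2\varepsilon)}$ pieces $Q$ for which $f^mQ$ has bounded diameter. Then $\pi Q$ and $A^m\pi Q=\pi f^mQ$ have bounded diameter.

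Hyperbolicity of $A$ gives $|A^jv|\le C(|v|+|A^mv|)$ for $0\le j\le m$. So for each $r>0$, the set $\pi Q$ is covered by a bounded number $C_r$ of $(m,r)$-Bowen balls of $A$. Together, these balls cover $\nu$-measure at least $9/10$. Katok's formula gives $h_\nu(A)\le H+S+2\varepsilon$. ∎

**Proof of (2).** Fix $r$ so small that Bowen balls of $A$ of radius $r$ lift to unions of Bowen balls in $\mathbb R^d$. For large $n$, Katok's formula gives a union $Y$ of at most $e^{m(h_\nu(A)+\varepsilon)}$ such balls, of length $m$, with $\nu(Y)\ge9/10$. The set
$$Z=Z_n\cap f^{-m}Z_n'\cap\pi^{-1}Y$$
has $\mu$-measure at least $7/10$. Lift it to $\tilde Z\subset[0,1)^d$.

Only boundedly many lifts of each Bowen ball meet $\pi([0,1]^d)$. So $A^m\pi\tilde Z$, and therefore $f^m\tilde Z$, is covered by $Ce^{m(h_\nu(A)+\varepsilon)}$ balls of radius $\delta$. Choose an $F$-sheet through the center of each ball in the cover of $f^m\tilde Z$.

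To each $x\in\tilde Z$ assign four data:

- a sheet of $\mathcal G$ within $\delta$ of $x$;
- a word given by Lemma 8 for this sheet and $x$;
- one of the chosen $F$-sheets within $\delta$ of $f^mx$;
- a word given by Lemma 8, applied to $f^{-1}$, for this $F$-sheet and $f^mx$.

There are at most $Ce^{m(h_\nu(A)+S+S'+3\varepsilon)}$ possibilities. For each $0\le i\le n$, the data determine an $E$-sheet and an $F$-sheet that both pass within $\delta$ of $f^{iN}x$. By Lemma 7(b) and (c), the point $f^{iN}x$ is within $L\delta$ of their unique intersection point.

Hence points with the same data lie in one $(m,C_N\delta)$-Bowen ball of $f$, where $C_N$ does not depend on $\delta$. Apply Katok's formula, letting $n\to\infty$, then $\delta\to0$, then $\varepsilon\to0$. ∎

## 4. Proofs of Theorem 2 and Corollary 3

**Proof of Theorem 2(a).** If $u-1\in\mathcal D(f)$, then (1) with $k=u-1$ gives
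$$\sum_{i\ge u}\lambda_i^+(\mu)\ge\lambda_u(A)-\Delta.\tag{4}$$
If $u+1\in\mathcal D(f)$, apply (1) to $f^{-1}$ with $k=d-u-1$. Since $h(A)=\sum_{i>u}|\lambda_i(A)|$, this gives
$$\sum_{i\le u+1}\lambda_i^-(\mu)\ge|\lambda_{u+1}(A)|-\Delta.\tag{5}$$

If $\kappa_+=\infty$, then $\lambda_u(\mu)>0$ by uniform expansion. Otherwise the right side of (4) is positive, and again $\lambda_u(\mu)>0$. In the same way $\lambda_{u+1}(\mu)<0$. So $\mu$ is hyperbolic of index $u$. The left sides of (4) and (5) then equal $\lambda_u(\mu)$ and $|\lambda_{u+1}(\mu)|$, which gives the stated bounds. ∎

**Proof of Theorem 2(b).** Since $\pi$ is onto, Haar measure has an invariant lift. Haar measure is ergodic, so almost every ergodic component $\mu$ of this lift also projects to it. Then $h_\mu(f)\ge h(A)$, and $\mu$ is hyperbolic of index $u$ by (a). Apply the horseshoe theorem. ∎

**Proof of Theorem 2(c).** Use Section 2 with $k=u$. Then $E_A$ and $F_A$ are the unstable and stable spaces of $A$. Call an $E$-sheet *special* if it is tangent to $E$ and $\pi$ maps it into a translate of $E_A$. Define special $F$-sheets likewise. Both classes are preserved by $f$ and $f^{-1}$.

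*Every point $x$ lies on special sheets of both kinds.* Take a foliation by $E$-sheets from Lemma 6(b). Let $\Gamma_n$ be the image under $f^n$ of the leaf through $f^{-n}x$. For large $n$ this is an $E$-sheet through $x$, and its tangent planes converge uniformly to $E$. The projection of $\pi\Gamma_n$ to $F_A$ has diameter tending to $0$, because $A$ contracts $F_A$.

The maps $\varphi_n=(p|\Gamma_n)^{-1}$ are uniformly Lipschitz and send $p(x)$ to $x$. So a subsequence converges locally uniformly to a map $\varphi$ with $p\circ\varphi=\mathrm{id}$. The derivatives $D\varphi_n=(Dp|T\Gamma_n)^{-1}$ then converge locally uniformly to $(Dp|E)^{-1}$ along $\varphi$. Thus $\varphi$ is $C^1$, and its image is a special $E$-sheet through $x$. The argument for $F$ is symmetric.

*Generic fibers are points.* Let $y\in\mathbb R^d$ project to a point whose forward and backward $A$-orbits both equidistribute to $\nu$. Let $\pi x=\pi x'=y$. By Lemma 7(c), a special $E$-sheet through $x$ meets a special $F$-sheet $\Sigma$ through $x'$ at a point $z$. Then
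$$\pi z\in(y+E_A)\cap(y+F_A)=\{y\}.$$

Suppose $z\ne x'$. The points $f^{-n}z$ and $f^{-n}x'$ lie in one fiber of $\pi$, so their distance is bounded. By Lemma 7(a), they are joined in $f^{-n}\Sigma$ by a path of bounded length. This path is tangent to $F$, and its image under $f^n$ has length at least $|z-x'|$. So it contains a point $x_n$ with
$$\|Df^n|F(x_n)\|\ge c'>0,\tag{6}$$
where $c'$ is independent of $n$.

The vectors $\pi x_n-A^{-n}y$ are bounded and lie in $F_A$. So $|\pi f^jx_n-A^{j-n}y|$ decays exponentially in $j$, uniformly in $n$. Hence any limit $\mu'$ of the measures $\frac1n\sum_{j<n}\delta_{f^jx_n}$ on $\mathbb T^d$ is invariant and projects to $\nu$.

For each fixed $N$, subadditivity gives
$$\log\|Df^n|F(x_n)\|\le\frac1N\sum_{j<n}\log\|Df^N|F(f^jx_n)\|+O_N(1).$$
With (6), this yields $\int\log\|Df^N|F\|\,d\mu'\ge0$ for every $N$. So the average of $\lambda_{u+1}$ over the ergodic components of $\mu'$ is nonnegative. But almost every component projects to $\nu$, and so has $\lambda_{u+1}<0$ by (a). This is a contradiction, so $z=x'$.

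The same argument for $f^{-1}$ gives $z=x$. Hence $x=x'$. ∎

**Proof of Corollary 3.** Let $k_0=\dim E^u$ and $k_1=d-\dim E^s$. Every integer in $[k_0,k_1]$ belongs to $\mathcal D(f)$. Since $A$ lies on the path, $k_0\le u\le k_1$. Thus (U) and (S) hold, and $u\in\mathcal D(f)$.

For an ergodic $\mu$, let $k$ be the number of positive exponents. Then $k\in[k_0,k_1]$, and both sums in (2) vanish. So $h_\mu(f)=h_{\pi_*\mu}(A)$. The variational principle and Theorem 2(b) give assertion 1. Theorem 2(a) and (c) give assertion 2.

Every ergodic measure of maximal entropy projects to the unique such measure of $A$, which is Haar measure. By Theorem 2(c), Haar measure has exactly one lift. This gives assertion 3. ∎

**Example.** These results cover maps with no uniformly hyperbolic bundle. Let $A$ have simple positive spectrum and at least two fixed points. Take a smooth function $\psi(r)$ that equals a large constant near $0$, vanishes outside a small interval, and satisfies $|r\psi'(r)|\le\varepsilon$. In coordinates centered at the two fixed points, replace $A$ by $e^{-t\psi(|x|)}Ax$ and by $e^{t\psi(|x|)}Ax$ respectively, for $0\le t\le1$.

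Every derivative is a positive multiple of $A+O(\varepsilon)$. For small $\varepsilon$, these maps are therefore local diffeomorphisms of degree one, hence diffeomorphisms, and they preserve cone fields of every index. At $t=1$ there are a sink and a source. Corollary 3 applies with $E^u=E^s=0$.

## 5. Proof of Theorem 4

### 5.1 The maps

We first choose $A_0\in SL(d,\mathbb Z)$ with irreducible characteristic polynomial and eigenvalues $e^{\ell_i}$ such that
$$\ell_1>\dots>\ell_u>0>\ell_{u+1}>\dots>\ell_d,\qquad \ell_{u+3}<\ell_{u+1}+\ell_{u+2}.$$
Here and below, conditions involving the index $u+3$ are omitted when $d=u+2$.

These inequalities define a nonempty open cone in the hyperplane $\sum\ell_i=0$. Take a totally real number field of degree $d$. By Dirichlet's unit theorem, the logarithmic embeddings of the squares of units form a lattice in this hyperplane, so one of them lies in the cone. Let $A_0$ be multiplication by that square on the ring of integers. Its $d$ conjugates are distinct, so the characteristic polynomial is irreducible.

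Let $\xi(x)=x_1$ be the first coordinate. It vanishes on no eigenvector, since otherwise $\bigcap_{j\in\mathbb Z}\ker(\xi\circ A_0^j)$ would be a proper nonzero rational invariant subspace. Normalize the eigenvectors $e_i$ by $\xi(e_i)=1$.

Fix $0<\gamma<\ell_u/5$ with $\ell_{u+3}<\ell_{u+1}+\ell_{u+2}-\gamma$. For a large integer $q$, put
$$A=A_0^q,\quad\rho_i=e^{q\ell_i},\quad\rho=\rho_1,\quad\tau=e^{q\gamma},\quad a=\rho_{u+1}+\rho_{u+2},\quad b=\rho_{u+1}\rho_{u+2}.$$
Note that $\rho>\tau^5$. In §§5.1–5.2, the constants $C$ and $c_0$ do not depend on $q$.

Let $V=\operatorname{span}(e_{u+1},e_{u+2})$ and $w_*=A(e_{u+1}-e_{u+2})/(\rho_{u+1}-\rho_{u+2})$. Define
$$f_s(x)=Ax+\frac{s\tau}{2\pi}\sin(2\pi x_1)\,w_*,\qquad0\le s\le1,\qquad f=f_1.$$
In this section $\pi$ denotes the number. Since $\xi(A^{-1}w_*)=0$, the map $A^{-1}f_s$ is a shear that fixes $x_1$. So $f_s$ is a real-analytic volume-preserving diffeomorphism of $\mathbb T^d$.

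On $V$ use the coordinates $w\mapsto(\xi(w),\frac b\tau\,\xi(A^{-1}w))$ and their Euclidean norm. In these coordinates $w_*=(1,0)$. On $V$ we have $A=a\,\mathrm{Id}-bA^{-1}$. Therefore $Df_s(x)$ preserves $V$ and acts on it by $B_s(x_1)$, where
$$B_s(\theta)=\begin{pmatrix}a+s\tau\cos2\pi\theta&-\tau\\ b/\tau&0\end{pmatrix},\qquad\det B_s=b.$$
Write $B=B_1$. For real $\theta$ and large $q$,
$$\|B_s\|\le2\tau<\rho_u,\qquad\|B_s^{-1}\|^{-1}\ge\frac b{2\tau}>\rho_{u+3}.\tag{7}$$

Let $i\ne u+1,u+2$. The derivative preserves $\mathbb Re_i\oplus V$ and acts on the quotient by $V$ as multiplication by $\rho_i$. By (7), the forward or backward graph transform is a contraction. It yields a continuous vector field with values in $e_i+V$ that $Df_s$ multiplies by $\rho_i$. These fields span the lines $E_i$, and (7) gives the dominated splitting of Theorem 4.

### 5.2 A large deviation bound

**Proposition 9.** There is $c_0>0$ such that, for all large $q$ and all $n\geq1$,
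$$\operatorname{Leb}\{x\in\mathbb T^d:\|Df^n(x)|V\|\le1\}\le\tau^{-c_0n/8}.$$

*Proof.* Fix $x\in\mathbb R^d$. The lift $f$ extends to an entire map of $\mathbb C^d$. For $z\in\mathbb C$, put
$$\theta_n(z)=\xi(f^n(x+ze_1)),\qquad w_n(z)=B(\theta_{n-1}(z))\cdots B(\theta_0(z))\,w_*\in\mathbb C^2\setminus\{0\}.$$
By Fubini's theorem and translation invariance of Lebesgue measure, it suffices to prove, uniformly in $x$, that
$$\operatorname{Leb}\{t\in[0,1]:|w_n(t)|\le1\}\le\tau^{-c_0n/8}.\tag{8}$$

**Step 1: bounds on strips.** We claim that on $S_n=\{|\operatorname{Im}z|\le4\rho^{-n}\}$,
$$|\theta_n'-\rho^n|\le\rho^n/2,\qquad\|B(\theta_n)\|\le C\tau.\tag{9}$$
We have $\frac d{dz}f^n(x+ze_1)=\rho^ne_1+v_n(z)$, where $v_n\in V\otimes\mathbb C$, $v_0=0$, and
$$v_{n+1}=B(\theta_n)v_n+\tau\rho^n\cos(2\pi\theta_n)\,w_*.$$
Suppose $|v_n|\le\rho^n/2$ on $S_n$. This gives the first bound in (9). Since $\theta_n$ is real on $\mathbb R$, it follows that $|\operatorname{Im}\theta_n|\le6$ on $S_n$, which gives the second bound. Then $|v_{n+1}|\le C\tau\rho^n\le\rho^{n+1}/2$ on $S_n\supset S_{n+1}$. The claim follows by induction.

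Write $w_n=(\xi_n,\eta_n)$. Let $U_n=\log|w_n|$, and let $g_n=\eta_n/\xi_n$, viewed as a holomorphic map to the Riemann sphere. Give the sphere the metric $|dg|/(1+|g|^2)$. The function $U_n$ is smooth, with Laplacian
$$\nabla^2U_n=\frac{2|g_n'|^2}{(1+|g_n|^2)^2}\ge0.$$
So the integral of $\nabla^2U_n$ over a set is twice the spherical area of its image under $g_n$, counted with multiplicity. Since $\|B^{-1}\|=\|B\|/b$, (9) gives
$$|U_{n+1}-U_n|\le\log(C\tau/b)\le Cq\quad\text{on }S_n.\tag{10}$$

**Step 2: the area decreases on average under subdivision.** Take nested partitions $\mathcal P_n$ of $[0,1]$ into intervals with lengths in $[\rho^{-n}/2,\rho^{-n}]$, with $\mathcal P_0=\{[0,1]\}$. The *children* of $I\in\mathcal P_n$ are the intervals $J\in\mathcal P_{n+1}$ contained in $I$.

Fix a smooth $\chi:\mathbb C\to[0,1]$ that equals $1$ on $\{|z|\le3\}$ and is supported in $\{|z|\le4\}$. For $I\in\mathcal P_n$ with midpoint $t_I$, set
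$$\chi_I(z)=\chi(\rho^n(z-t_I)),\qquad X(I)=\int_{\mathbb C}\chi_I\,\nabla^2U_n.$$
The supports of the functions $\chi_J$, for $J$ a child of $I$, lie in $\{\chi_I=1\}$ and overlap at most $17$ times. So $\sum_J\chi_J\le17\chi_I$. Also, $\chi_I$ is supported in $S_n$, and $\|\nabla^2\chi_I\|_{L^1}=\|\nabla^2\chi\|_{L^1}$. Integration by parts and (10) give
$$\sum_JX(J)\le17\int\chi_I\nabla^2U_{n+1}=17\Big(X(I)+\int(U_{n+1}-U_n)\nabla^2\chi_I\Big)\le17X(I)+Cq.$$
Since $|J|/|I|\le2/\rho<2\tau^{-5}$, for large $q$ we obtain
$$\sum_J\frac{|J|}{|I|}X(J)\le\tau^{-4}(X(I)+1).\tag{11}$$

**Step 3: small area forces growth on most children.** Call a child $J$ of $I\in\mathcal P_n$ *bad* if it contains a point $t$ with $|w_{n+1}(t)|<\tau^{1/2}|w_n(t)|$. We claim that
$$X(I)\le\tau^{-1}\quad\Longrightarrow\quad\sum_{J\text{ bad}}\frac{|J|}{|I|}\le C\tau^{-1/4}.\tag{12}$$

We first show that $g_n(I)$ has spherical diameter at most $C\tau^{-1/2}$, by the classical length–area argument. We may assume that $g_n$ is nonconstant. Let $l(r)$ be the spherical length of the image of the circle $|z-t_I|=r\rho^{-n}$. By Cauchy–Schwarz,
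$$\int_1^3\frac{l(r)^2}{2\pi r}\,dr\le X(I)\le\tau^{-1}.$$
So for some $r\in[1,3]$, the image of this circle lies in a closed spherical cap $Q$ of radius $C\tau^{-1/2}$. The image of the enclosed disc meets the connected complement of $Q$ in a set that is both open and relatively closed. This image has area at most $\tau^{-1}$, so it cannot contain the complement of $Q$. Hence it lies in $Q$, and so does $g_n(I)$.

Now put $\phi_n=\cos2\pi\theta_n+a/\tau$, so that $\xi_{n+1}=\tau(\phi_n\xi_n-\eta_n)$. Then
$$\frac{|w_{n+1}|}{|w_n|}\ge\tau\,\frac{|\phi_n\xi_n-\eta_n|}{|w_n|\sqrt{1+|\phi_n|^2}}.$$
The last fraction is the chordal distance between $\phi_n$ and $g_n$. So at a point $t$ that makes a child bad, $\phi_n(t)$ is within chordal distance $\tau^{-1/2}$ of $Q$. Since $|\phi_n|\le2$ on $\mathbb R$, all these values $\phi_n(t)$ lie in one real interval of length $C\tau^{-1/2}$.

By (9), $\phi_n$ varies by at most $C/\rho$ on each child. So on the union of the bad children, $\cos2\pi\theta_n$ stays in an interval of length $C\tau^{-1/2}$. Within any interval of length $3/2$, the values of $\theta$ satisfying such a condition have measure at most $C\tau^{-1/4}$. By (9), $\theta_n$ maps $I$ monotonically into an interval of length $3/2$, with derivative at least $\rho^n/2\ge1/(4|I|)$. This proves (12).

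**Step 4: an exponential moment.** Let $\beta(J)=1$ if $J$ is bad, and $\beta(J)=0$ otherwise. For every $I$,
$$\sum_J\frac{|J|}{|I|}\tau^{\beta(J)/4}\le C+\tau^2X(I).$$
Indeed, if $X(I)\le\tau^{-1}$ this follows from (12). Otherwise the sum is at most $\tau^{1/4}\le\tau^2X(I)$. Combining this with (11) gives
$$\sum_J\frac{|J|}{|I|}\tau^{\beta(J)/4}\big(1+\tau^2X(J)\big)\le C\big(1+\tau^2X(I)\big).$$

For $I\in\mathcal P_n$, let $N(I)$ be the number of bad intervals among those of $\mathcal P_1,\dots,\mathcal P_n$ that contain $I$. Since $w_0$ is constant, $X([0,1])=0$. Induction gives
$$\sum_{I\in\mathcal P_n}|I|\,\tau^{N(I)/4}\big(1+\tau^2X(I)\big)\le C^n.\tag{13}$$

If $t\in I\in\mathcal P_n$ and $|w_n(t)|\le1$, then by (7),
$$0\ge\log|w_n(t)|\ge\tfrac12(n-N(I))\log\tau-N(I)\log(2\tau/b).$$
We have $\log(2\tau/b)\le C\log\tau$. So $N(I)\ge c_0n$, for some $c_0>0$ independent of $q$. By (13), the set in (8) has measure at most $(C\tau^{-c_0/4})^n$. For large $q$ this is at most $\tau^{-c_0n/8}$. ∎

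### 5.3 The entropy deficit

Fix a large $q$, and let $\Lambda$ be a compact hyperbolic set of $f$ of index $u$. We use the volume argument of Bowen and Ruelle, which is elementary here. Extend the norm on $V$ to $\mathbb R^d$ by making the remaining $e_i$ orthonormal and orthogonal to $V$.

Dominated splittings of a given index are unique, so $V$ lies in the stable bundle of $\Lambda$. Choose $T$ and $r_0>0$ such that $\|Df^T|V\|\le1/2$ on the $r_0$-neighborhood of $\Lambda$. For $x\in\Lambda$, small $r>0$, and $n$ a multiple of $T$, consider the box
$$Q_n(x)=\Big\{x+w+\sum_{i\ne u+1,u+2}t_ie_i:\ w\in V,\ |w|\le r,\ |t_i|\le r\min(1,\rho_i^{-n})\Big\}.$$
Its volume is $c(r)e^{-nh(A)}$, with $c(r)>0$.

Let $y\in Q_n(x)$. For $i\neq u+1,u+2$, the $e_i$-component of $f^jy-f^jx$ is $\rho_i^jt_i$, which has size at most $r$ for $0\le j\le n$. Let $z_j$ be the $V$-component. As long as $|z_j|\le r_0$ and $j\le n$,
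$$|z_{j+T}|\le\tfrac12|z_j|+L_1r,$$
where $L_1$ depends only on $f$ and $T$. By induction, for small $r$ we get $|f^jy-f^jx|\le L_2r<r_0$ for $0\le j\le n$, with $L_2$ independent of $n$ and $r$. In particular, $\|Df^n(y)|V\|\le1$.

The boxes around the points of an $(n,3L_2r)$-separated subset of $\Lambda$ are disjoint. By Proposition 9, such a subset has at most $c(r)^{-1}e^{nh(A)}\tau^{-c_0n/8}$ points. Letting $n\to\infty$ and then $r\to0$ gives
$$h_{top}(f|\Lambda)\le h(A)-\frac{c_0\gamma}{8}\,q.$$
This bound does not depend on $\Lambda$, and $q$ can be arbitrarily large. Theorem 4 is proved. ∎

## 6. Proof of Corollary 5

(a) Sufficiency is Theorem 2(b). If $u+1\notin D$, then $u\le d-2$. Theorem 4 gives a counterexample for which $\mathcal D(f)$ contains every index other than $u+1$. If $u-1\notin D$, then $u\ge2$. Take the inverse of the example of Theorem 4 with index $d-u$.

(b) The set $\mathsf{PH}^0_A$ is open and connected in $\mathrm{Diff}^1(\mathbb T^d)$, hence path connected. If $c_+=0$, the second alternative of (U) holds. If $c_+=1$, then $u-1=\dim E^u\in\mathcal D(f)$. In the same way, $c_-\le1$ gives (S). So sufficiency follows from Theorem 2(b).

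If $c_-\ge2$, take the path of Theorem 4. Group its bundles so that the center consists of the last $c_+$ expanded lines, the plane $V$, and the next $c_--2$ contracted lines. The whole path then lies in $\mathsf{PH}^0_A$, and $\mathcal H_u(f_1)<h(A)$. If $c_+\ge2$, pass to inverses. ∎
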